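\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Rc}{\check R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{All invertible reflection matrices of the\\ $U_q[osp(r|2m)^{(1)}]$ vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invertible solutions of the graded reflection equation for the $U_q[osp(r|2m)^{(1)}]$ vertex model are classified for $r+2m\ge5$, for every grading and for every $q$ with $q^4\ne1$, roots of unity included. Up to elementary symmetries, a solution either lies in one of four explicit non-diagonal families or is obtained from one of four diagonal families by two explicit moves. Solutions that mix bosons with fermions are included. The classification contains regular $K$-matrices that are missing from the previously known list.
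\end{abstract}

\noindent{\small Keywords: reflection equation, $K$-matrices, orthosymplectic superalgebras}

\section{Introduction}

A vertex model with open boundaries is integrable when its boundary weights, the $K$-matrices, solve the reflection equation \cite{Ch,Sk}. Finding all integrable boundaries of a given bulk model therefore means solving a large system of quadratic functional equations.

For $q$-deformed Lie algebras, regular solutions were collected in \cite{MLS}. Regelskis and Vlaar \cite{RV} built many more from generalized Satake diagrams and conjectured completeness within a class of sparse matrices. A universal construction is given in \cite{AV}. In the orthosymplectic case, rational solutions were studied in \cite{AAC} and constant even solutions in \cite{AMS,RS}. The constant twisted equation of $GL$-type is treated in \cite{AM}. Mudrov and Stukopin \cite{MS} classified the affine super Satake diagrams at the classical level and left the quantum $K$-matrices open.

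For the trigonometric $U_q[osp(r|2m)^{(1)}]$ model the reference list is that of Lima-Santos \cite{LS}; see \cite{LS2} for related models. It has four diagonal and twelve non-diagonal classes, for one grading. It was proposed as the general regular solution, but no proof of completeness was given.

Here the classification is carried out, with proof, for all gradings, and the list of \cite{LS} turns out to be incomplete. For example, it has solutions with off-diagonal entries in both the bosonic and the fermionic sector only for $m=1$ or $r\le2$, whereas such solutions exist beyond this range. On the other hand, its restriction on $K$-matrices with no vanishing entry is confirmed and extended to all gradings.

The main tool is the Bruhat decomposition of $K$ at $x=\infty$, which turns the reflection equation into a few linear equations. Several ingredients come from earlier work. Deducing the reflection equation from an intertwining relation is the method of \cite{DM}. The fractional linear formula (\ref{cayley}) has the form found in \cite{IO}. Triangular $K$-operators were written with $q$-exponentials in \cite{Ts}, and the twists attached to even and odd reflections are those of \cite{Lu,KT}. Non-graded prototypes of the sparse families appear in \cite{RV}.

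Section 2 defines the model and states the theorem. Sections 3 and 4 list the diagonal and non-diagonal solutions, and section 5 concludes. The proof occupies appendices A to D.

\section{The $U_q[osp(r|2m)^{(1)}]$ vertex model}

Let $N=r+2m$, $n=\lfloor N/2\rfloor$ and $i'=N+1-i$. A grading gives the basis $v_1,\dots,v_N$ of $V=\mathbb C^N$ parities $p_i=p_{i'}$, with $r$ bosons ($p_i=0$) and $2m$ fermions ($p_i=1$). For odd $N$ the middle label $o=n+1$ is bosonic. The set $\{i,i'\}$ is called a \emph{site}. Put
\[
\lambda=q-q^{-1},\quad \zeta=q^{r-2m-2},\quad s_i=(-1)^{p_i},\quad \eps_{ij}=(-1)^{p_ip_j},\quad
Q_i=\begin{cases}q,&p_i=0,\ i\ne o,\\-q^{-1},&p_i=1,\\1,&i=o.\end{cases}
\]
Fix a square root $\rho_i$ of each value $Q_i$, with $\rho_o=1$. Let $k_i$ be the diagonal matrix with entries $Q_i^{-1}$ at $i$, $Q_i$ at $i'$ and $\eps_{ij}$ at any other $j$.

These data are extended periodically to all integer labels, and $\equiv$ means congruence modulo $N$. A \emph{node} is a pair $(a,a+1)$. It is an \emph{end} if $a+1\equiv a'$, and for odd $N$ the node $(n,o)$ is called \emph{short}. Define $g_a$, up to a common factor, by
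\[
g_{a+1}=q^{-1}Q_a\,g_a\ \text{ at an end},\qquad g_{a+1}=\eps_{a,a+1}\rho_a\rho_{a+1}\,g_a\ \text{ otherwise}.
\]
For an interval $I$ of labels put $\nu(I)=q^{-1}\prod_{i\in I}q^{s_i}$. Then $g_{a+N}=\zeta g_a$, and $g_{i'}/g_i=Q_i\,\nu([i+1,i'-1])$ for $1\le i\le n$. With Weyl matrices $e_{ij}$ and ordinary tensor products, the $R$-matrix in braid form is
\begin{gather}
\Rc(x)=\sigma+\frac{\lambda x}{1-x}-\frac{\lambda x}{\zeta-x}\,\cE,\qquad
\cE=\sum_{i,j}\frac{g_i}{g_j}\,e_{i'j}\otimes e_{ij'},\label{R}\\
\sigma=\sum_{i,j}(k_i^{-1})_{jj}\,e_{ji}\otimes e_{ij}+\lambda\sum_{i>j}e_{ii}\otimes e_{jj}-\lambda\sum_{i<j}\frac{g_i}{g_j}\,e_{i'j}\otimes e_{ij'}.\notag
\end{gather}
It is a symmetric matrix, and $\cE$ has rank one. It satisfies the Yang--Baxter equation for every grading \cite{GM,HT}. The model of \cite{LS} is the case in which the first $m$ and the last $m$ labels are fermionic, with $\Rc$ equal to the graded permutation times $R(x)/b(x)$. The graded reflection equation reads
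\begin{equation}
\Rc(x/y)K_1(x)\Rc(xy)K_1(y)=K_1(y)\Rc(xy)K_1(x)\Rc(x/y),\qquad K_1=K\otimes1.\label{RE}
\end{equation}
The entries of $K$ are complex functions, and $K$ need not be even. Moving the Koszul signs to the other tensor factor changes (\ref{RE}) only by a constant diagonal change of basis.

For an integer $a$ write $a=\bar a+N[a]$ with $1\le\bar a\le N$, and set
\[
E_{ab}(x)=x^{[b]-[a]}e_{\bar a\bar b},\qquad K_{ab}(x)=x^{[a]+[b]}K_{\bar a\bar b}(x),\qquad X_{ac}=E_{ac}-\frac{g_c}{g_a}E_{c'a'}.
\]
A combination $C$ of the $E_{ab}$ is the same as a periodic $\mathbb Z\times\mathbb Z$ band matrix, and $E_{ab}^T=E_{ba}$. We say that $C$ \emph{commutes} with $K$ if $C(x)K(x)=K(x)C(1/x)$. This is ordinary commutation of the $\mathbb Z\times\mathbb Z$ matrices. Likewise $CKC^{-1}$ means $C(x)K(x)C(1/x)^{-1}$.

Equation (\ref{RE}) has four \emph{symmetries}:
\begin{itemize}\itemsep0pt
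\item multiplication by a scalar function;
\item transposition;
\item gauge, that is, conjugation by a constant $\diag(\delta_i)$ with $\delta_i\delta_{i'}$ independent of $i$;
\item conjugation $K\mapsto K^\omega$ by the periodic permutation $\omega$ that exchanges the two labels of a bosonic end.
\end{itemize}

\begin{theorem}
Let $N\ge5$ and $q^4\neq1$. The matrices $\cD_1,\dots,\cD_4$ and $\cN_1,\dots,\cN_4$ below are invertible solutions of (\ref{RE}), and the two moves of section \ref{moves} and their inverses take solutions to solutions.

Conversely, let $K$ be a solution that is meromorphic near $x=1$, with $\det K\not\equiv0$. Then one of the following holds.
\begin{enumerate}\itemsep0pt
\item Symmetries bring $K$ into one of the families $\cN_1,\dots,\cN_4$.
\item A finite chain of symmetries, moves and inverse moves brings $K$ into one of the families $\cD_1,\dots,\cD_4$, possibly for another grading.
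\end{enumerate}
\end{theorem}

Regular solutions, for which $K(1)=1$, are invertible and are thus all covered. Each non-diagonal family is written in a gauge where it is symmetric. The gauge supplies further free parameters.

\section{Diagonal $K$-matrix solutions}

Let $\phi_b(x)=(1+bx)/(1+b/x)$, with $\phi_\infty=x^2$, and let $1_l$ be the unit matrix of size $l$. Up to symmetries, the diagonal invertible solutions are the following.

\begin{itemize}
\item \textbf{Solution $\cD_1$.} For $0\le l<N/2$,
\[
K=\diag(1_l,\ \phi_b1_{N-2l},\ x^21_l),\qquad b^2=\nu([1-l,l])/\nu([l+1,N-l]).
\]
\item \textbf{Solution $\cD_2$.} For $N=2n$ and $p_n=0$,
\[
K=\diag(1_{n-1},\ \phi_b,\ \phi_{\tilde b},\ x^21_{n-1}),\qquad b\tilde b=\zeta/q^2.
\]
\item \textbf{Solution $\cD_3$.} For $p_1=0$,
\[
K=\diag(1/\phi_{\tilde b},\ 1_{N-2},\ x^2/\phi_b),\qquad b\tilde b=q^2/\zeta.
\]
\item \textbf{Solution $\cD_4$.} For $N=2n$ and any $b\in\mathbb C\cup\{\infty\}$,
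\[
K=\diag(1_n,\ \phi_b1_n).
\]
\end{itemize}

\section{Non-diagonal $K$-matrix solutions}

Except in $\cN_2$, choose integers $0\le l<z\le n$ and put
\[
O=[1-l,l],\qquad W=[l+1,N-l],\qquad J=[z+1,N-z],\qquad \Lambda=[l+1,z].
\]
The sites in $\Lambda$ are called \emph{active}. The matrix $K$ is diagonal on $O$ and on $J$, either of which may be empty. By our convention, $K_{ii}=F$ on $O$ means $K_{ii}=F$ and $K_{i'i'}=x^2F$ for $1\le i\le l$. We write $K_{[i,j]}$ for the $2\times2$ submatrix on the labels $i,j$.

\subsection{Sparse $K$-matrices}

\subsubsection*{Solution $\cN_1$}

Choose $P\in\{q,-q^{-1}\}$. Suppose that $\Lambda$ splits into \emph{singles} $\{a\}$ with $Q_a=P$ and \emph{pairs} $\{a,a+1\}$ with $Q_a=Q_{a+1}=-1/P$. Let
\begin{equation}
\mu^2=\frac1{P\nu(J)},\qquad\tilde\mu^2=\frac1{P\nu(O)},\qquad t=\mu-\mu^{-1},\qquad\tilde t=\tilde\mu-\tilde\mu^{-1}.\label{mu}
\end{equation}
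Let $Y$ be the direct sum of $\mu1$ on $J$ and of the blocks
\[
Y_{[a,a']}=\mat011t\ \text{ for a single},\qquad
Y_{[a,(a+1)']}=\mat011t,\quad Y_{[a+1,a']}=\mat0{-1}{-1}t\ \text{ for a pair}.
\]
Then
\begin{equation}
K=t+\tilde tx+(x^2-1)Y\ \text{ on }W,\qquad K_{ii}=t+\tilde\mu x-(\tilde\mu x)^{-1}\ \text{ on }O.\label{N1}
\end{equation}
For $P=-q^{-1}$ the conditions (\ref{mu}) are relaxed in two situations.
\begin{itemize}\itemsep0pt
\item If $J$ is empty or is the bosonic site $\{n,n'\}$, then $\mu$ is free. In the latter case $Y=\diag(\mu,-1/\mu)$ on $J$.
\item If $O$ is empty or is the bosonic site $\{0,1\}$, then $\tilde\mu$ is free. In the latter case $K_{00}$ is as in (\ref{N1}), and $K_{11}$ has $-1/\tilde\mu$ in place of $\tilde\mu$.
\end{itemize}

For example, take $osp(3|4)$ in the grading of \cite{LS}, with $P=q$, the pair $\{1,2\}$ and the single $\{3\}$. Then $\mu^2=1/q$, $\tilde t=0$, and
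\begin{multline*}
K=1+\frac{x^2-1}{t}\big[e_{16}+e_{61}-e_{27}-e_{72}+e_{35}+e_{53}+\mu e_{44}+t(e_{55}+e_{66}+e_{77})\big].
\end{multline*}
This solution is regular and has off-diagonal entries in both sectors, although $r\ge3$ and $m\ge2$. It is therefore absent from \cite{LS}.

\subsubsection*{Solution $\cN_2$}

Let $N=2n$, $\hat a=n+1-a$ and $1\le l\le n/2$. Suppose that $p_a=p_{\hat a}$ for $1\le a\le l$. Take any $\mu\neq0$ and $\xi=\pm1$. If $l=1$ and $p_1=0$, any $\xi\ne0$ is allowed. Put $\nu=s_1g_{\hat l}/(g_lQ_l)$, $\tilde\mu=\xi/(\mu\nu)$ and
\begin{equation}
A=\mu x+\tilde\mu,\qquad\tilde A=x(\tilde\mu x+\mu),\qquad u=\frac{x^2-1}{x-\nu/\xi},\qquad\tilde u=\frac{\xi x(x^2-1)}{x-\xi\nu}.\label{N2a}
\end{equation}
Then $K=A$ on $Z=[l+1,n-l]$, $K=\tilde A$ on $Z+n$, and for $1\le a\le l$
\begin{equation}
K_{[a,\hat a]}=A+u\mat{-\mu}11{-1/\mu},\qquad
K_{[n+a,a']}=\tilde A+\tilde u\mat{-1/(\mu\nu)}{s_1s_a}{s_1s_a}{-\mu\nu}.\label{N2b}
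\end{equation}

\subsection{Dense $K$-matrices}

Both dense families have the form
\begin{equation}
K=(\tilde\mu+xY)(\tilde\mu+Y/x)^{-1}\ \text{ on }W,\qquad K_{ii}=1\ \text{ on }O,\label{cayley}
\end{equation}
with a constant matrix $Y$. They are regular whenever $\tilde\mu+Y$ is invertible.

\subsubsection*{Solution $\cN_3$}

For odd $N$ we now also allow $z=o$, with $J$ empty. Suppose that $\Lambda$ has at least two sites and that \emph{one of the two parities occurs at most once in $\Lambda$}. Let $\eta=-1$ if $\Lambda$ has more fermions than bosons, and $\eta=1$ otherwise. Put
\[
\kappa_i=(-1)^i\rho_i\quad(i\in\Lambda),\qquad\mu^2=1/\nu(J),\qquad\tilde\mu^2=1/\nu(O).
\]
For $l<i<z$ choose $\tau_i\neq0$ subject to
\begin{equation}
\tau_i^2(Q_i-\eta)(Q_{i+1}-\eta)=-\eta Q_{i+1}\quad(i+1\ne o),\qquad
\tau_n^2(1+Q_n)=1\quad(z=o,\ \eta=-1).\label{tau}
\end{equation}
The first condition is dropped if $\Lambda$ consists of two sites of equal parity. If $z=o$ and $\eta=1$, then $\tau_n$ is free. Define $u_i$ on $\Lambda\cup\Lambda'$, up to a common sign, by
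\begin{gather*}
u_{i+1}=\tau_i(\eta-Q_i)u_i\quad(l<i<z),\qquad u_iu_{i'}=\frac{\lambda\kappa_i}{Q_i-\eta}\quad(i\in\Lambda,\ i\neq o),\\
u_{z'}=-\kappa_zu_z/\mu\quad(z\ne o),\qquad u_{n'}=\eta\rho_nu_n\quad(z=o).
\end{gather*}
The matrix $Y$ is $\mu1$ on $J$. On $\Lambda\cup\Lambda'$ it vanishes above the antidiagonal, and
\begin{gather}
Y_{ii'}=Y_{i'i}=\kappa_i\quad(i\in\Lambda),\qquad Y_{ij}=u_iu_j\quad(i+j>N+1,\ i\ne j),\notag\\
Y_{i'i'}=Y_{(i+1)'(i+1)'}+\tau_i\frac{\rho_i}{\rho_{i+1}}\,(Q_{i+1}-Q_i^{-1})\,u_{i'}u_{(i+1)'}\quad(l<i<z,\ i+1\ne o).\label{rec}
\end{gather}
The recurrence starts from
\begin{equation}
Y_{z'z'}=\mu-Q_z/\mu\quad(z\ne o),\qquad
Y_{n'n'}=(1-Q_n)\kappa_o+\tau_n\rho_n(1-Q_n^{-1})u_ou_{n'}\quad(z=o).\label{start}
\end{equation}

\subsubsection*{Solution $\cN_4$}

Let $N=2n$, $p_{n-1}=p_n=0$ and $W=[n-1,n+2]$. With free $t_1,t_2$, take in (\ref{cayley})
\[
Y=\begin{pmatrix}0&0&0&1\\0&0&-1&t_1\\0&-1&0&t_2\\1&t_1&t_2&-t_1t_2\end{pmatrix},\qquad\tilde\mu^2=q^2/\zeta.
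\]
For any $N$ with $p_1=p_2=0$ the same formula gives a solution with $W=[-1,2]$ and $O=[3-N,-2]$.

\medskip
By the position of their non-zero entries, the classes $\mathcal M_1$ and $\mathcal M_4$ of \cite{LS} correspond to $\cN_1$ with one active site, and $\mathcal M_6$ corresponds to $\cN_4$. The other nine classes correspond to $\cN_3$ with $O$ or $J$ empty.

\subsection{Triangular $K$-matrices}\label{moves}

For a node $(a,c)$, $c=a+1$, put
\[
e_a=X_{ac}k_a^{-1},\qquad h_a=k_ck_a^{-1}.
\]
We have $e_a=0$ exactly at the bosonic ends. The mirror node $(c',a')$ has the same $h$ and a proportional $e$, so we may take $0\le a\le n$. A node is \emph{odd} if $p_a\ne p_c$ and it is not short, and \emph{even} otherwise. At a node with $e_a\ne0$ there are two moves.

\medskip\noindent\textbf{Shear.} If the node is even and $h_a$ commutes with $K$, replace $K$ by $TKT^{-1}$, where
\[
T=1+\theta F+\frac{\theta^2F^2}{1+Q_a^{-1}},\qquad F=e_ah_a^{-1},\quad\theta\in\mathbb C.
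\]
Here $F^2=0$ unless the node is short. For instance, if $p_1=1$, a shear of $K=1$ gives $1+\theta'(x-x^{-1})e_{N1}$ with arbitrary $\theta'$.

\medskip\noindent\textbf{Reflection.} If $e_a$ commutes with $K$, replace $K$ by $SKS^{-1}$, where $S$ is the following periodic monomial matrix.
\begin{itemize}
\item At a fermionic end, $Sv_a=v_c$ and $Sv_c=-Q_a^2v_a$. The other sites are fixed.
\item At the short node, $Sv_n=v_{n'}$, $Sv_o=-Q_nv_o$ and $Sv_{n'}=Q_nv_n$. The other sites are fixed.
\item At any other node, $Sv_i=\delta_iv_{\pi(i)}$ with $\pi=(a\,c)(c'a')$. The result belongs to the grading with $p_a$ and $p_c$ exchanged. If $g^*$ refers to that grading, then $\delta_i\delta_{i'}=g^*_{\pi(i)}/\hat g_i$, where $\hat g_c=g_c/Q_a^2$, $\hat g_{a'}=g_{a'}/Q_c^2$ and $\hat g_i=g_i$ otherwise.
\end{itemize}

\subsection{Complete $K$-matrices}

Call $K$ \emph{complete} if no off-diagonal entry vanishes. Both sides of a move are block triangular in a suitable order of the basis. So a complete solution belongs to $\cN_3$ with $O$ and $J$ empty, and these solutions are indeed complete (appendix \ref{dense}).

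Hence, under the hypotheses of the theorem, \emph{a complete invertible solution exists if and only if $r\le2$ or $m\le1$}, whatever the grading. This proves the restriction observed in \cite{LS}.

\section{Concluding remarks}

For $N\ge5$ and $q^4\ne1$, the invertible $K$-matrices of the $U_q[osp(r|2m)^{(1)}]$ model have been classified in all gradings. No further families appear at roots of unity or at the degenerate value $\zeta=1$. The non-graded cases $m=0$ and $r=0$ are included.

The theorem does not cover the two smallest supersymmetric models, $osp(1|2)$ and $osp(2|2)$. Nor does it cover $q^4=1$, solutions with $\det K\equiv0$, or Grassmann-valued entries. The triangular solutions are described by the moves that generate them, and repetitions among them have not been sorted out.

\appendix

\section{The main equations and the moves}

\subsection{Rationality}

Let $R=\Pi\Rc$, where $\Pi$ is the ordinary flip. The residue of $\Rc$ at $x=1$ is proportional to $\Xi=1$ if $\zeta\ne1$, and to $\Xi=1-\cE$ if $\zeta=1$.

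Write $K=\sum f_jA_j$ with rational matrices $A_j$ and germs $f_j$ linearly independent over $\mathbb C(x)$. The products $f_i(x)f_j(y)$ are independent over $\mathbb C(x,y)$. So (\ref{RE}) holds with $K(x),K(y)$ replaced by $A(x),A'(y)$, for any constant combinations $A,A'$ of the $A_j$. A generic $A$ is invertible. The residue at $x=y$ shows that $A_1\Rc(x^2)A_1'-A_1'\Rc(x^2)A_1$ has rank at most two.

Suppose that $A^{-1}A'$ is not scalar. For generic $x$ let $\cU$ and $\cU'$ be eigenspaces of $A'A^{-1}$ and $A^{-1}A'$ for the same eigenvalue. They have a common dimension $d$ with $0<d<N$, and
\[
\dim\big(R(x^2)(\cU\otimes V)\cap(V\otimes\cU')\big)\ge dN-2.
\]
After conjugation by a suitable $D(x)\otimes D(x)^{-1}$ with $D$ diagonal, $R(x^2)$ tends to the diagonal matrix $\sum e_{aa}\otimes k_a$ as $x\to\infty$. The inequality survives this limit, and also a further degeneration of $\cU,\cU'$ to coordinate subspaces. It then gives $d^2\ge dN-2$, which is impossible. Thus $K$ is a scalar multiple of a rational matrix, and from now on we take it rational.

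\subsection{Commutation form}

Let $\kappa_{ab}$ be the constant term of $K_{ab}(x)$ at $x=\infty$. It vanishes for $a+b\ll0$. Let $\cC=\cC(K)$ be the algebra of periodic band matrices that commute with $K$, or equivalently with $\kappa$. Define
\[
L_{aa}=k_a,\qquad L_{ac}=-\lambda X_{ca}\quad(a>c),\qquad L_{ac}=0\quad(a<c).
\]
Expanding (\ref{R}), the entries in the first tensor factor are
\[
R_{12}(x/y)_{ac}=\sum_{j\ge0}x^{-j}L_{a+jN,c}(y),\qquad R_{21}(xy)_{db}=\sum_{j\ge0}x^{-j}L^T_{b+jN,d}(y).
\]
Equation (\ref{RE}) is $R_{12}(x/y)K_1(x)R_{21}(xy)K_2(y)=K_2(y)R_{12}(xy)K_1(x)R_{21}(x/y)$. It is therefore equivalent to
\begin{equation}
B_{ab}:=\sum_{c\le a,\ d\le b}\kappa_{cd}\,L_{ac}L_{bd}^T\in\cC\qquad\text{for all }a,b\in\mathbb Z.\label{B}
\end{equation}
The symmetries are evident from (\ref{B}), since a gauge or $\omega$ preserves $L$ when applied to both its labels and its entries.

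Let $V_x$ denote $V$ with $E_{ab}$ acting as $E_{ab}(x)$. By the Yang--Baxter equation, $\Rc(x/y)\colon V_x\otimes V_y\to V_y\otimes V_x$ intertwines the operators $\Delta L_{ac}=\sum_bL_{bc}\otimes L_{ab}$ and their transposes. In particular it intertwines
\[
\Delta h=h\otimes h,\qquad\Delta e=e\otimes h+1\otimes e,\qquad\Delta e^T=e^T\otimes h+1\otimes e^T
\]
at every node.

\subsection{The moves}

Suppose that $\Theta$ is invertible with first tensor factor in $\cC(K)$, and that $(S\otimes S)\Theta$ conjugates $\Rc$ into $\Rc^*$. This conjugation takes $K_1$ to $(SKS^{-1})_1$. So $K$ solves (\ref{RE}) for $\Rc$ if and only if $SKS^{-1}$ solves it for $\Rc^*$. We find such a $\Theta$ for each move. In the first two cases we argue for generic $q$, and the identities extend to all $q^4\neq1$ by continuity.

\emph{Shear.} We have $hFh^{-1}=\chi F$, where $\chi=Q_a^4$ at an end, $Q_a$ at the short node and $Q_a^2$ otherwise. The matrix $T$ is the $q$-exponential $\exp_{1/\chi}(\theta F)$. Since $\Delta F=F\otimes1+h^{-1}\otimes F$ is a sum of $\chi$-commuting terms,
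\[
\Delta T=(T\otimes1)\exp_{1/\chi}(\theta h^{-1}\otimes F).
\]
Thus $\Theta=(T\otimes T)^{-1}\Delta T$ has its first factor in $\mathbb C[h^{-1}]$. The functional equation of the $q$-exponential also gives
\begin{equation}
ThT^{-1}=h+(1-\chi)\theta e,\qquad\chi\ne1.\label{Th}
\end{equation}

\emph{Reflection at a fermionic end or at the short node.} After rescaling, $e$, $\bar e=h^{-1}e^T$ and $h$ generate $U_\upsilon(sl_2)$, with $\upsilon=Q_a^2$ or $\upsilon=\rho_a$ respectively. They act on a doublet or a triplet. The tensor square of this multiplet, together with the other vectors $v_j\otimes v_{j'}$, spans a module of type 1.

By \cite[5.2.2 and 5.3.4]{Lu}, Lusztig's operator on a tensor product of type 1 modules is $(S\otimes S)\Theta$ with $\Theta=\sum c_je^j\otimes\bar e^{\,j}$ and $c_0=1$. Up to gauge, $S$ is the matrix of section \ref{moves}. Lusztig's operator commutes with module maps, hence with $\Rc$. On the remaining basis vectors $\Theta=1$, and $\Rc$ visibly commutes with $S\otimes S$.

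\emph{Reflection at any other node.} Put $\eps=\eps_{ac}$ and $\varrho=\rho_c/\rho_a$, so that $e=\eps(E_{ac}-\varrho E_{c'a'})$. Take
\[
\Theta=1+\lambda\,e\otimes(E_{ca}-\varrho^{-1}E_{a'c'}).
\]
On the basis $v_a\otimes v_c,\ v_c\otimes v_a$ it conjugates $\sigma=\smat0\eps\eps\lambda$ into $\smat\lambda\eps\eps0$, which reverses the order of $a$ and $c$. The same holds for $(c',a')$. On the other spaces of non-zero weight $\Theta=1$.

On the zero weight space put $\psi_j=g_jv_j\otimes v_{j'}$ and $\bar\psi_j=g_jv_{j'}\otimes v_j$. Then
\begin{gather*}
\cE\psi_j=\sum_i\bar\psi_i,\qquad\sigma\psi_j=\lambda\delta_{j>j'}\psi_j+Q_j^{-1}\bar\psi_j-\lambda\sum_{i<j}\bar\psi_i,\\
\Theta^{-1}\psi_c=\psi_c+\lambda Q_a\psi_a,\qquad\Theta\bar\psi_a=\bar\psi_a-\lambda Q_a^{-1}\bar\psi_c,
\end{gather*}
and likewise for $(c',a')$. Hence conjugation by $\Theta$ replaces $g$ by $\hat g$ in $\cE$. It does the same in $\sigma$, with the order of $a,c$ and of $c',a'$ reversed. The only entries of $\sigma$ for which this does not follow from the result for $\cE$ are covered by the identity
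\[
\mat10{-\lambda/Q_a}1\mat{1/Q_a}{-\lambda}0{1/Q_c}\mat1{\lambda Q_a}01=\mat{1/Q_a}0{-\lambda/Q_a^2}{1/Q_c}
\]
and its mirror image. Finally, the ratios $\hat g_{i'}/\hat g_i$ are those of the new grading, so $S\otimes S$ turns $\hat g$ into $g^*$.

\section{Reduction to a staircase}

The Bruhat decomposition of $K$ over $\mathbb C((1/x))$ reads $\kappa=U\dot w\tilde U^T$. Here $U$ and $\tilde U$ are periodic lower unitriangular matrices, and $\dot w$ has non-zero entries exactly at the \emph{pivots} $(a,w(a))$. The bijection $w$ of $\mathbb Z$ is unique, and $w(a+N)=w(a)-N$. If $K$ is block diagonal, so is the decomposition. A node $(a,a+1)$ is an \emph{ascent} if $w(a)<w(a+1)$.

\begin{lemma}\label{gauss}
Let $K$ be an invertible solution.
\begin{enumerate}\itemsep0pt
\item[(a)] $k_ak_{w(a)}\in\cC$ for all $a$.
\item[(b)] At an ascent, $-\lambda e_a+U_{a+1,a}h_a\in\cC$.
\item[(c)] If $G\in\cC$ is supported on the diagonal and the first superdiagonal, and $G_{a,a+1}\ne0$, then $(a,a+1)$ is an ascent.
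\end{enumerate}
\end{lemma}

\begin{proof}
We have $B=(LU)\,\dot w\,(L\tilde U)^T$, where $LU$ and $L\tilde U$ are lower triangular with diagonal entries $k_a$. Put $b=w(a)$ and $\mathcal P=\{c<a:w(c)<b\}$, a finite set. The submatrix of $B$ with rows $\mathcal P$ and columns $w(\mathcal P)$ is a product of invertible matrices. Its entries lie in $\cC$, and hence so do those of its inverse.

Border this submatrix with row $a$ and column $b$. The Schur complement is $\dot w_{ab}k_ak_b$, which proves (a). At an ascent, border it with row $a+1$ and column $b$. The Schur complement is $\dot w_{ab}(L_{a+1,a}+U_{a+1,a}k_{a+1})k_b$, which proves (b).

For (c), note that $w(a)$ is the largest possible position of the first non-zero entry in row $a$ of $\kappa$ plus a combination of earlier rows. Let $\varphi\kappa$ attain it. Then $\varphi\kappa G=\varphi G\kappa$ is a non-zero multiple of row $a+1$ plus earlier rows, and it vanishes before position $w(a)$. Subtracting a multiple of $\varphi\kappa$ clears that position too.
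\end{proof}

Since $q^4\ne1$, the eigenspaces of $k_ak_{w(a)}$ leave three possibilities for a label $a\not\equiv o$.
\begin{itemize}\itemsep0pt
\item \emph{Spectator}: $w(a)\equiv a$. Then $\{a\}$ and $\{a'\}$ are diagonal blocks of $K$.
\item \emph{Chord}: $w(a)\equiv b\not\equiv a,a'$. Then $Q_a=Q_b$, and $\{a,b\}$, $\{a',b'\}$ are diagonal blocks of $K$, with $w(b)\equiv a$ and $w(a')\equiv b'$.
\item \emph{Loop}: $w(a)\equiv a'$.
\end{itemize}
Also $w(o)\equiv o$. So $w$ is, modulo $N$, an involution that commutes with $a\mapsto a'$, and it is determined modulo $N$ by the block structure of $K$.

Call a node \emph{black} if $e_a\ne0$ and $e_a,e_a^T\in\cC$. Call $K$ \emph{reduced} if, for $K$ and for its images under the permutations $\omega$, every ascent is black or is a bosonic end. Diagonal solutions are reduced, by Lemma \ref{gauss}(b).

\begin{lemma}\label{min}
Every invertible solution is joined to a reduced one by symmetries, moves and inverse moves.
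\end{lemma}

\begin{proof}
Let $\Phi(K)$ be the set of pairs $(i,j)$, modulo a common shift by $N$, such that $i\not\equiv j$ and $\cC$ contains a non-zero matrix $E_{ij}+\gamma E_{j'i'}$. The two labels of a bosonic end are not counted as a pair. This set is finite. Indeed, for fixed residues of $i$ and $j$ such matrices are powers of $x$ times elements of a two-dimensional space, and different powers give different eigenvalues of conjugation by $K$.

In the class of $K$, first minimize the number of non-zero entries. Then minimize the number of $(i,j)\in\Phi$ with $i<j$. Call such a solution \emph{minimal}. Both counts are invariant under $\omega$, and the first is invariant under transposition and reflections.

Let $K$ be minimal and $e+\beta h\in\cC$ at a node $(a,c)$ with $e\neq0$. We claim that $e\in\cC$. Assume $\beta\ne0$.

If the node is even, (\ref{Th}) gives a solution $K_0=T^{-1}KT$ that commutes with $h$. It is block diagonal for a flag with respect to which $T$ is unitriangular. So $K$ has the same diagonal blocks as $K_0$, and minimality forces $K=K_0$. Hence $h$ and $e$ lie in $\cC$.

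If the node is odd, then $(e+\beta h)^2=\beta^2h^2$, so $\{a,c\}$ and $\{c',a'\}$ are diagonal blocks of $K$. Chords have equal parities, so these four labels are spectators. Then $e$ and $\beta h$ commute with $K$ separately. The claim follows, and it holds for $K^T$ as well.

At an ascent with $e\neq0$ we thus have $e\in\cC$, and we may reflect. The reflection permutes $\Phi$. The pairs $i<j$ whose order it reverses are those occurring in $e$ and $e^2$, and all of them belong to $\Phi$. By minimality their opposites belong to $\Phi$ too. So $\cC$ contains some $E_{ca}+\gamma E_{a'c'}$. By Lemma \ref{gauss}(c) the node is an ascent of $K^T$, and the claim for $K^T$ gives $e^T\in\cC$.
\end{proof}

\begin{lemma}\label{shape}
Let $K$ be reduced. After applying symmetries, $\mathbb Z$ splits into intervals, called blocks, that are permuted by $a\mapsto a+N$ and $a\mapsto a'$. The bijection $w$ maps each block $I$ increasingly onto $M-I$, and one of two cases holds.
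\begin{enumerate}\itemsep0pt
\item[(I)] $M=N+1$. The blocks are intervals $O$ and $J$ of spectators, possibly empty, and between them single loops and pairs $\{a,a+1\}$ with $w(a)=(a+1)'$. For odd $N$ the block $J$ may be $\{o\}$.
\item[(II)] $N=2n$ and $M=n+1$. The blocks are intervals $Z=[l+1,n-l]$ and $Z+n$ of spectators, possibly empty, and single chord labels.
\end{enumerate}
\end{lemma}

\begin{proof}
At a black node $(a,c)$ the diagonal matrices $ee^T$ and $e^Te$ lie in $\cC$. So $\{a,c'\}$ and $\{c,a'\}$ are diagonal blocks of $K$, and $e$ intertwines them. At an end or at the short node, each label involved is a diagonal block by itself. Hence $w(c)=w(a)+1$, and either $a$ is a spectator or $w(a)\equiv c'$.

Let a bosonic end $(a,c)$ be an ascent. Then $K^\omega$ has the pivot map $\omega w\omega$. For spectators and chords this is clear block by block. For loops, Lemma \ref{gauss}(b) gives $U_{ca}=0$, since otherwise $k_a^2\in\cC$. Exchanging the rows therefore gives $w\omega$. Exchanging the columns then gives $w\omega$ or $\omega w\omega$, and only the latter fits the block structure.

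So $\omega$ removes this ascent, unless $a$ is a spectator with $w(c)=w(a)+1$. It affects the other end only if $w$ maps that end onto a translate of $\{a,c\}$. If each end affects the other, they are ascents simultaneously, because $w^2\equiv\mathrm{id}$. Otherwise we treat them in a suitable order.

Now $w(a+1)=w(a)+1$ at every ascent. Take as blocks the maximal ascending runs. By Lemma \ref{gauss}(c), black nodes are ascents, so the partition is invariant under $a\mapsto a'$. The images of consecutive blocks decrease and tile $\mathbb Z$, so $w(I)=M-I$ for a constant $M$. The relation $w(a')\equiv w(a)'$ gives $2M\equiv2$. Multiplying $K$ by a power of $x$ makes $M=N+1$ or $M=n+1$, and the three types of labels give the stated lists.
\end{proof}

\section{The boundary of the staircase suffices}

Let $I=[a,f]$ and $H=[c,d]$ be consecutive blocks, and put $b=M-f$, $\tilde b=M-d$. The support of $\kappa$ lies in a staircase with corners $(a,b)$. By the block structure of $K$, the only other entries on its boundary that can be non-zero are those at the points $(c,b)$. Put $\kappa_I=\kappa_{ab}\ne0$ and $\beta=\kappa_{cb}$. Along the boundary, the $B_{ij}$ are multiples of the \emph{edge operators}
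\[
L_{ia}k_b\quad(i\in I),\qquad k_aL_{jb}^T\quad(j\in M-I),
\]
and the \emph{junction operators}
\begin{equation}
B_{cb}=\kappa_IL_{ca}k_b+\kappa_Hk_cL^T_{b\tilde b}+\beta k_ck_b.\label{junc}
\end{equation}

Besides the block structure, the edge operators impose two conditions. First, $K$ is scalar on each block of spectators, except on a block that is one bosonic site. Second, for a pair $[a,f]$, the block $K_{[f,a']}$ is $K_{[a,f']}$ with the off-diagonal signs reversed.

The \emph{simple root vectors} are the non-zero $e_a$ and the $\omega$-conjugates of the $e_a$ next to a bosonic end. For those inside a block, the conditions just stated imply that $e$ and $e^T$ commute with $K$.

Now fix blocks as in Lemma \ref{shape}, more than one modulo $N$, and arbitrary periodic numbers $\kappa_I\ne0$ and $\beta$. Let $\mathcal G$ consist of the following operators.
\begin{itemize}\itemsep0pt
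\item The edge operators, and $e,e^T$ for the simple roots inside blocks.
\item The junction operators between $1/2$ and $(N+1)/2$, inclusive, and both junction operators of a block that is one bosonic site.
\item At a bosonic end formed by two singles, the $\omega$-conjugate of the neighbouring junction operator, with its edge operators. It may be formed with a second set of numbers, and $\omega$ may act at both ends.
\end{itemize}
For a reduced solution the last operators are those of $K^\omega$, which has the same $w$.

\begin{lemma}\label{suff}
A non-zero rational $K$ that commutes with $\mathcal G$ is an invertible solution of (\ref{RE}). It is determined by $\mathcal G$ up to a scalar factor.
\end{lemma}

\begin{proof}
Let $\mathcal G$ act on $V_x\otimes V_y$ through $\Delta$. We first show that this action is irreducible for generic $x,y$. Having an invariant subspace of a given dimension is a closed condition. So if the claim fails, a proper non-zero invariant subspace $\cU$ exists for all $x,y$, and it persists in limits.

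\emph{Step 1.} Give $E_{ij}$ the degree $j-i$. This grading is realized by rescaling $x$ and $y$ together and conjugating diagonally. In the limit each junction operator is replaced by its first term. All the operators are now homogeneous for the gauge torus. By Borel's fixed point theorem we may take $\cU$ to be a sum of weight spaces, so that it is stable under every $\Delta k_a$.

\emph{Step 2.} For a simple root vector with $e_{jj^+}\ne0$, the Yang--Baxter equation gives
\[
e_{jj^+}\,\Delta L_{ij^+}\Delta h=\sum_{i^-<i}e_{i^-i}\,\Delta L_{i^-j}+h_{ii}\,\Delta e^T\Delta L_{ij}-\Delta L_{ij}\,\Delta e^T.
\]
Start from $j=a$ and move along the simple roots inside $I$. It follows that $\cU$ is stable under $\Delta L_{ij}$ for all $j\in I$ and $i\le c$, unless $I$ is one bosonic site. Together with the extra operators in $\mathcal G$, this gives $\Delta e$ for every simple root vector.

\emph{Step 3.} Let $y/x\to0$ in the same grading. The limit $\cU_0$ has the same weight multiplicities as $\cU$, and it is stable under all $eh^{-1}\otimes1$. The matrices $eh^{-1}$ act irreducibly on $V$. Indeed, an invariant subspace would degenerate to a coordinate subspace, whereas their graph is strongly connected. By Burnside's theorem $\cU_0=V\otimes\mathrm{span}\{v_i:i\in\mathcal I\}$ for a proper non-empty set $\mathcal I$.

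Some simple root vector $e$ takes $v_i$, $i\in\mathcal I$, to a multiple of $v_k$, $k\notin\mathcal I$. Since $N\ge5$, there is a label $j$ outside the sites on which $e$ acts. Then $\Delta e$ maps the weight space of $v_j\otimes v_i$ injectively to that of $v_j\otimes v_k$. But the first has larger multiplicity in $\cU$ than the second. This contradiction proves irreducibility.

\emph{Conclusion.} We have $\Delta B_{ab}=\sum B_{cd}\otimes L_{ac}L_{bd}^T$. So the first tensor factors of $\Delta\mathcal G$ lie in the span of $\mathcal G$ and $1$. Hence $V_x$ is irreducible, and Schur's lemma gives invertibility and uniqueness of $K$. Moreover $K_1$ intertwines $\Delta\mathcal G$, and so does $\Rc$.

Both sides of (\ref{RE}) are therefore intertwiners $V_{1/y}\otimes V_{1/x}\to V_y\otimes V_x$, and they differ by a scalar $\gamma$. Determinants show that $\gamma$ is constant. The residue at $x=y$ shows that $\Xi$ is similar to $\gamma\Xi$. Since $\Xi$ has the eigenvalue $1$ with multiplicity at least $N^2-1$, we get $\gamma=1$.
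\end{proof}

\section{Solution of the junction equations}

By Lemma \ref{suff}, the equations below are both necessary and sufficient. If there is only one block modulo $N$, then $K$ is proportional to $1$ or to $\diag(1_n,x^21_n)$. The first is a trivial solution and the second is a limit of $\cD_4$.

Consider case (I). Away from the ends, (\ref{junc}) is proportional to
\begin{equation}
\kappa_I(E_{ac}-\gamma\nu_IE_{c'a'})+\kappa_H(E_{f'd'}-\gamma\nu_HE_{df})-\frac{\eps_{fc}\beta}{\lambda}\,k_ck_f^{-1},\qquad\gamma=\rho_f\rho_c.\label{C}
\end{equation}
Here $\nu_I=1/Q_a$ for a single, $\nu_I=Q_a$ for a pair, and $\nu_I=\nu(I)$ for $O$ and $J$. The coefficient $\beta=\kappa_{cf'}$ can be non-zero only between two singles, where $\{o\}$ counts as a single. We call such a junction a \emph{link}, and we include the links of $K^\omega$ next to a bosonic end. A link \emph{vanishes} if its $\beta$ is zero.

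At an end write $Q=Q_f$. For a bosonic single $\beta=0$, since otherwise $k_f^2\in\cC$, and the junction operator is zero. For a fermionic single it is, up to a factor and an added constant, the matrix
\begin{equation}
\mat{-\beta Q}{(Q+Q^{-1})\kappa_I}{(Q+Q^{-1})\kappa_{I'}}{\beta/Q}\quad\text{on }(f,f'),\label{endf}
\end{equation}
and zero elsewhere. For a pair it acts on $(a,f')$ and on $(f,a')$ as
\begin{equation}
\mat0{\kappa_I}{\kappa_{I'}}\beta\quad\text{and}\quad\mat0{-\kappa_I}{-\kappa_{I'}}{\beta q/Q},\label{endp}
\end{equation}
up to a factor and an added constant on each.

\subsection{No active sites}

Here $I=O$ and $H=J$. With $b=\kappa_J/\kappa_O$, the operator (\ref{C}) gives
\[
K_{cc}=\phi_bK_{aa},\qquad K_{dd}=\phi_{\tilde b}K_{ff},\qquad b\tilde b=\nu(O)/\nu(J).
\]
The mirror junction gives the same equations. Unless $O$ or $J$ is one bosonic site, we need $b=\tilde b$. This yields $\cD_1$, $\cD_2$ and $\cD_3$.

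\subsection{All links vanish}

Changing the sign of one loop site multiplies each element of $\mathcal G$ by $\pm1$. By uniqueness it fixes $K$. So $K$ is a direct sum of its diagonal part and of blocks $K_{[a,f']}$, $K_{[f,a']}$. Normalize $\kappa_I=1$ for the active blocks, and $\kappa_{I'}=1$ for the last one.

Between active blocks, (\ref{C}) says that $K_{[a,f']}=K_{[c,d']}$ and $K_{fa'}/\nu_I=K_{dc'}/\nu_H$. The second equation means that the number $P$, equal to $Q_a$ for a single and to $-1/Q_a$ for a pair, is the same for all active blocks.

Suppose $J\ne\emptyset$, put $\mu=\kappa_J$, and let $I$ be the last active block. The two junctions of $J$ say that $(1,\mu)$ is a left and a right eigenvector of $K_{[a,f']}$, with eigenvalue $K_{z+1,z+1}$. Hence
\begin{equation}
K_{[a,f']}=A+u\mat011t,\qquad t=\mu-\mu^{-1},\qquad K_{z+1,z+1}=A+\mu u.\label{Au}
\end{equation}
They also say that $(\nu(J)\mu,\nu_I)$ is an eigenvector of $K_{[f,a']}$, with eigenvalue $K_{N-z,N-z}$. So $\mu^*=1/(P\nu(J)\mu)$ equals $\mu$ or $-1/\mu$, and $K_{N-z,N-z}=A+\mu^*u$. The value $\mu^*\ne\mu$ is possible only if $J$ is one bosonic site and $P=-1/q$.

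If $J=\emptyset$, then (\ref{endf}) and (\ref{endp}) give the same form of $K_{[a,f']}$. The value of $t$ is free for a fermionic single or a bosonic pair, and $t=0$ for a fermionic pair. For a bosonic single, $K$ and $K^\omega$ obey the same equations at the preceding junction, which forces this form with $t=0$. These are exactly the conditions on $\mu$ in $\cN_1$.

The same analysis applies at the left end to the block
\[
K_{[f'-N,\,a]}=\mat{(A+tu)/x^2}{u/x}{u/x}A.
\]
It gives the conditions on $\tilde\mu$, the values of $K$ on $O$, and the relation $A=(A+tu)/x^2+\tilde tu/x$. Choosing $u=x^2-1$ we obtain $A=t+\tilde tx$, and hence (\ref{N1}).

\subsection{Some link does not vanish}\label{dense}

A junction with $\beta=0$ between two active blocks is invertible on their sites and zero elsewhere. Then $K$ preserves the span of these sites, and the adjacent links vanish too. By propagation, all active blocks are singles and no link between them vanishes. The only possible exception is one of the two links at a bosonic end, when there are just two active sites. If the link $(n,o)$ vanishes, the sign argument decouples $o$ and we put $J=\{o\}$. Otherwise we put $z=o$.

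\emph{The links.} Normalize $\kappa_{ii'}=(-1)^i\rho_i=\kappa_i$ on $\Lambda$, and $\kappa_{z'z}=\kappa_z$. Write $\beta=-\lambda\tau\kappa_a$ and $\varrho=\rho_c/\rho_a$. For $c\ne o$, the link $(a,c)$ acts on $(a,c)$ and on $(c',a')$ by
\[
\Gamma=\mat{\tau Q_a}11{\tau/Q_c},\qquad\Gamma'=\mat{\tau Q_c}{-\varrho}{-\varrho}{\tau/Q_a}.
\]
For $c=o$ it acts on $(n,o,n')$ by
\[
\Gamma=\begin{pmatrix}\tau Q_n&1&0\\1&\tau&-1/\rho_n\\0&-1/\rho_n&\tau/Q_n\end{pmatrix}.
\]
On any other label $j$ it acts by $\tau\eta_j$, where $\eta_j$ is the majority sign among $s_a,s_c,s_j$.

So the parts of column $j$ of $K$ in the rows of $\Gamma$ and $\Gamma'$ are zero or are eigenvectors with eigenvalue $\tau\eta_j$. In particular $K_{cj}=\tau(\eta_j-Q_a)K_{aj}$. Starting from the first link, we get $K_{j,(l+1)'}\ne0$ for all $j\in\Lambda$.

For $i,j$ outside the link, $K_{ij}\neq0$ requires $\eta_i=\eta_j$. At a link between different parities $\eta_j=s_j$, so all the other active sites have one and the same parity. This is the parity condition of $\cN_3$, and it gives $\eta_j=\eta$ on the active sites.

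The number $\tau\eta$ is an eigenvalue of $\Gamma$, or of $\Gamma'$, exactly when (\ref{tau}) holds. So (\ref{tau}) is necessary whenever there is a third active site. The eigenvectors are
\[
(1,\ \tau(\eta-Q_a)),\qquad(1,\ \tau(Q_c-\eta)/\varrho),\qquad(1,\ \tau(\eta-Q_n),\ \eta\rho_n),
\]
for $\Gamma$, for $\Gamma'$ and for $c=o$. They are proportional to $(u_a,u_c)$, $(u_{c'},u_{a'})$ and $(u_n,u_o,u_{n'})$.

Now check that the matrix $Y$ of $\cN_3$ commutes with the links. The columns outside a link have just been treated, and the rows follow by symmetry. Inside the link, $Y$ vanishes on $(a,c)\times(a,c)$, and on $(c',a')\times(c',a')$ the equation is (\ref{rec}). On $(a,c)\times(c',a')$ we have $u_cu_{a'}=\beta$, and the equation is
\[
\Gamma\mat0{\kappa_a}{\kappa_c}\beta=\mat0{\kappa_a}{\kappa_c}\beta\Gamma'.
\]
Three of its entries hold identically. The fourth is $(Q_a-Q_c)(Q_c-\lambda\tau^2)=0$, which is (\ref{tau}) for different parities. Since $\kappa$ obeys this equation too, (\ref{tau}) is necessary for different parities even without a third site. For $c=o$ the equations of the $3\times3$ block are $\kappa_o=-\kappa_n/\rho_n$, $Y_{on'}=\beta$ and (\ref{start}), and they hold.

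\emph{The ends.} Set aside the case of exactly two bosonic sites at a bosonic end, and let $z\ne o$. The equations at the right end then say that
\begin{equation}
\mathbf v=\kappa_zv_z+\mu v_{z'},\qquad\mu^2=1/\nu(J),\label{v}
\end{equation}
is a left and a right eigenvector of $K$, with the value of $K$ on $J$ as eigenvalue. There are three cases.
\begin{itemize}
\item If $J\ne\emptyset$, its junctions give the left and right eigenvectors $(\kappa_z,\mu)$ and $(Q_z\nu(J)\mu,\kappa_z)$ on the site $z$, with $\mu=\kappa_J$. They must be proportional, since this site is not decoupled.
\item At a fermionic end, (\ref{endf}) must be singular for the same reason. It is then a multiple of $\mathbf v\mathbf v^T$.
\item At a bosonic end both links obey (\ref{tau}), so their values of $\tau$ agree up to sign. A signed exchange of $z$ and $z'$ then permutes $\mathcal G$, and by uniqueness it commutes with $K$. This exchange is the reflection in $\mathbf v$. Conversely, commutation with it gives the second link from the first.
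\end{itemize}
The explicit $Y$ satisfies $Y\mathbf v=\mu\mathbf v$, by (\ref{start}) and the definition of $u_{z'}$.

The covector $v_{l+1}^T$ is cyclic on $\Lambda\cup\Lambda'$ under the links and $\mathbf v\mathbf v^T$. The matrices $(\kappa_{ij})_{i,j\in W}$ and $Y$ commute with these operators and have the same first row. Hence they are equal.

In particular $\kappa_{a'a}=\kappa_a$ for $a=l+1$. So the three cases apply at the left end as well, with the vector $\kappa_av_{1-a}+\tilde\mu v_a$ and $\tilde\mu^2=1/\nu(O)$. Normalize its eigenvalue to $1$. Since $v_a^TY=\kappa_av_{a'}^T$, the left eigenvector equation reads
\begin{equation}
v_a^T\big[(\tilde\mu+Y/x)K-(\tilde\mu+xY)\big]=0.\label{left}
\end{equation}
By cyclicity this forces (\ref{cayley}) on $\Lambda\cup\Lambda'$, and (\ref{v}) extends it to $J$. Conversely, (\ref{cayley}) commutes with the links and with $\mathbf v\mathbf v^T$, satisfies (\ref{left}) and is symmetric. So it commutes with $\mathcal G$. This gives $\cN_3$.

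In the case set aside there are no outside active columns, and the two links carry independent $\tau_1,\tau_2$. The equations inside the links give $\kappa_{n-1}$ times the matrix $Y$ of $\cN_4$, with $t_i=-\lambda\tau_i$. The other end is treated by (\ref{left}), and we absorb $\kappa_{n-1}=\pm\sqrt q$ into $\tilde\mu$. The argument is unchanged when the two sites lie at the left end.

Finally, for $\cN_3$ we have $K=xY/\tilde\mu+O(1)$ at infinity. So the active off-diagonal entries with $i+j\ge N+1$ do not vanish. Equation (\ref{left}) carries this to the first row, and the links and symmetry carry it to the remaining ones.

\subsection{Case (II)}

If $l=0$, the right junction operator is $\kappa_Z+\kappa_{Z+n}/x$ times a constant combination of $e_{1,n+1}$ and $e_{nN}$. The left one is its transpose. This gives $\cD_4$.

For $l\ge1$ normalize $\kappa_{a\hat a}=1$ for $a\le l$, and $\kappa_{\hat ll}=1$. The junction between $a$ and $c=a+1\le l$ is proportional to
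\[
E_{ac}+E_{\hat a\hat c}-\rho_a\rho_c\,(s_aE_{c'a'}+s_cE_{n+c,n+a}).
\]
So $K_{[a,\hat a]}$ is independent of $a$, and $K_{[n+a,a']}$ depends on $a$ only through the sign $s_a$ of its off-diagonal entries.

If $Z\neq\emptyset$, put $\mu=\kappa_Z$. The junction $(l,Z)$ is a combination, with non-zero coefficients, of
\[
(v_l+\mu v_{\hat l})\,v_{l+1}^T\qquad\text{and}\qquad v_{(l+1)'}\,(s_1s_l\mu\nu\,v_{n+l}+v_{l'})^T.
\]
The junctions to the right of $Z$ are the transposes of those to the left. These equations give (\ref{N2b}), with unknown functions $A,\tilde A,u,\tilde u$.

If $Z=\emptyset$, the central junction acts on the two blocks as $\smat011\beta$ and $\smat011{-\beta}$, up to factors and added constants. This gives (\ref{N2b}) again, with $\beta=\mu-1/\mu$ and $\nu=s_1s_l$.

Put $\xi=\kappa_{n+1,0}$ and $\tilde\mu=\xi/(\mu\nu)$. For fermionic ends the remaining operators are $E_{n,n+1}+\xi E_{10}$ and its transpose. They give
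\[
K_{nn}=K_{n+1,n+1},\qquad K_{00}=K_{11},\qquad\tilde u=\xi xu,\qquad\xi^2=1.
\]
For bosonic ends and $l\ge2$, the junction $(1,2)$ of $K^\omega$ gives the same equations, with $\omega$ acting at both ends. The first two of them read
\begin{equation}
\tilde A-A=u(\tilde\mu x-1/\mu),\qquad x^2A-\tilde A=xu(\mu x-1/\tilde\mu).\label{last}
\end{equation}
For bosonic ends and $l=1$, the junctions of $Z$ for $K^\omega$ give (\ref{last}) together with
\[
\tilde A-A=\frac{\tilde u}{\mu}\Big(\frac1\nu-\frac\xi x\Big),\qquad\tilde A-x^2A=\mu\tilde u\Big(\nu-\frac x\xi\Big),
\]
and no condition on $\xi$. In every case the solution is (\ref{N2a}), up to a common factor. This gives $\cN_2$.

\subsection{End of the proof}

Every class of invertible solutions contains a minimal one, and symmetries bring it into the lists of sections 3 and 4. It remains to show that if this $K$ is not diagonal, then its whole class is minimal.

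Symmetries preserve minimality. For transposition this holds because the listed matrices are symmetric. By Lemma \ref{gauss}(c), a reflection or its inverse applies only at an ascent of $K$ or $K^T$. Such a node is black, and there neither count changes.

Inverse shears act trivially, as in the proof of Lemma \ref{min}. If $h_a$ commutes with $K$, then $a$ and $a+1$ are decoupled labels or form a pair. In $\cN_1,\dots,\cN_4$ and their images under $\omega$ such a node is black, so shears act trivially too. This proves the theorem.

\end{document}
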